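\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ath}{artanh}

\title[The Dirichlet spectrum with respect to $L_p$ norm]{The Dirichlet spectrum with respect to $L_p$ norm is an interval if and only if $p\le2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

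\begin{document}

\begin{abstract}
Let $\Delta_p$ be the critical determinant of the unit ball of the $L_p$ norm. We show that the one-dimensional Dirichlet spectrum for this norm is
$$
\DD^{[p]}=[\Delta_p,1]\qquad\text{for all }1\le p\le2,
$$
and that it is not an interval for $2<p\le\infty$. In particular, the Euclidean spectrum is $[\sqrt3/2,1]$. The case $p=1$ is a recent theorem of Shulga. The result does not extend to nearby norms: for a generic strongly symmetric norm whose unit ball lies in the Euclidean disk, the spectrum has infinitely many gaps.
\end{abstract}

\maketitle

\section{Introduction}
Call a norm $F$ on $\R^2$ {\it strongly symmetric} if $F(x,y)=F(|x|,|y|)$ and $F(1,0)=F(0,1)=1$. For $t>0$ write $F_t(x,y)=F(t^{-1}x,ty)$. To an irrational $\alpha$ we attach the lattice $\Lambda_\alpha=(1,-\alpha)\Z+(0,1)\Z$ and the {\it Dirichlet constant}
$$
d_F(\alpha)=\limsup_{t\to\infty}\ \min_{Z\in\Lambda_\alpha\setminus\{0\}}F_t(Z).
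$$
Let $\Delta_F$ be the least determinant of a lattice with no non-zero point in the open unit ball of $F$. Following Andersen and Duke \cite{AD}, put $\delta_F(\alpha)=\Delta_F\,d_F(\alpha)^2\le1$. The {\it Dirichlet spectrum} of $F$ is
$$
\DD_F=\{\delta_F(\alpha):\alpha\in\R\setminus\Q\}.
$$
For the $L_p$ norm $F^{[p]}$ we write $\DD^{[p]}$, $\Delta_p$ and $\delta_p$.

Andersen and Duke \cite[Theorems 1, 3, 4]{AD} proved that $1$ and $\Delta_F$ always belong to $\DD_F$, and they found $\min\DD^{[p]}$ for all $p$. For $1\le p\le2$ this minimum is $\Delta_p$. In the same range,
\begin{equation}\label{eq:GGM}
\Delta_p=2^{-2/p}\,\frac{1+\tau}{1-\tau},\qquad\text{where}\quad 1+\tau^p=2(1-\tau)^p,\quad 0<\tau\le\frac13 .
\end{equation}
This is part of Minkowski's conjecture on critical determinants, whose proof was completed by Glazunov, Golovanov and Malyshev \cite{GGM}; see also the verification in \cite{MS}. The numbers with $\delta_p(\alpha)=1$ were described by Moshchevitin and Shulga \cite{MS}.

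Less is known about the values in between. The classical spectrum $\DD^{[\infty]}$ has isolated points, gaps, and a Hall's ray whose origin is unknown; see \cite{Lav} for the current bounds. Zhang \cite{Zh} obtained Hall-type intervals in several spectra of planar lattices from non-linear images of products of Cantor sets. The higher-dimensional Dirichlet spectra are intervals \cite{AS,AW}, by methods which do not apply in dimension one. For $p=1$, Moshchevitin \cite{Mos} studied the equivalent Minkowski spectrum, and Shulga \cite{Sh2} recently proved that $\DD^{[1]}=[1/2,1]$. As far as we know, this is the only norm on the plane whose spectrum has been determined.

Our main theorem finds all $p$ for which the spectrum is an interval.

\begin{theorem}\label{thm:main}
If $1\le p\le2$, then
$$
\DD^{[p]}=[\Delta_p,1].
$$
In particular, $\DD^{[2]}=[\sqrt3/2,1]$. If $2<p\le\infty$, then the minimum of $\DD^{[p]}$ is an isolated point, so $\DD^{[p]}$ is not an interval.
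\end{theorem}

One may now expect that $[\Delta_F,1]\subset\DD_F$ for every strongly symmetric norm. This is false. Let $\cN$ be the set of strongly symmetric norms $F\ge F^{[2]}$, with the topology of uniform convergence on the unit circle. It is a compact space which contains $F^{[p]}$ for $1\le p\le2$. For $F\in\cN$ we have $d_F\ge d_{F^{[2]}}\ge1$, so $\min\DD_F=\Delta_F$ and $\max\DD_F=1$.

\begin{theorem}\label{thm:gaps}
The norms $F\in\cN$ with $\DD_F=[\Delta_F,1]$ form a nowhere dense subset of $\cN$. For all $F$ in a dense $G_\delta$ subset of $\cN$, the spectrum $\DD_F$ has infinitely many gaps, and they accumulate at $\Delta_F$.
\end{theorem}

Thus the spectrum can have gaps for norms arbitrarily close to $L_1$ or to $L_2$. Our construction also extends the lower bound for level sets which was proved in \cite{Sh2} for $p=1$.

\begin{theorem}\label{thm:dim}
If $1\le p\le2$ and $\Delta_p<\delta\le1$, then $\dim_H\{\alpha:\delta_p(\alpha)=\delta\}>1/2$.
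\end{theorem}

\begin{remark}
For $2<p<\infty$ we do not decide whether $\DD^{[p]}$ contains $[\Delta_p,1]$.
\end{remark}

The proof in \cite{Sh2} uses the fact that for $p=1$ the relevant equation is linear. It is solved by Shulga's algorithm \cite{Sh1,GN}, which writes a number as a sum of two continued fractions with large partial quotients. We keep two ideas from there: expanding two continued fractions in turn, and gluing finite blocks with large separators. Our algorithm rounds to the nearest integer, and this gains enough to absorb the curvature of the equation.

For $1<p<2$ a second difficulty appears. Values near $1$ force the continued fraction to contain a long block which we cannot choose, and which may itself come close to a critical lattice again. Here we use the gap lemma of Hall and Newhouse \cite{Hall,New} and an avoidance argument in the style of Schmidt's game \cite{Sch}. A related problem, on geodesics through a given point which avoid a small ball, was studied in \cite{BSW}.

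\section{Preliminaries}
In Subsection \ref{sub:rat} we pass from irrational numbers to lattices with finite expansions. In Subsection \ref{sub:cuts} we introduce the function $D$, and in Subsection \ref{sub:bounds} we list the estimates for it that we need.

\subsection{Rational lattices}\label{sub:rat}
For a lattice $\Lambda\subset\R^2$ put
$$
\cV(\Lambda)=\sup_{t>0}\ \min_{Z\in\Lambda\setminus\{0\}}\frac{F_t(Z)^2}{\det\Lambda}\le\frac1{\Delta_F}.
$$
This function is lower semicontinuous and invariant under invertible diagonal matrices. Let $\Lambda(u,v)$ be the lattice spanned by
$$
P=(1,u),\qquad Q=(v,1),
$$
and write $\cV(u,v)=\cV(\Lambda(u,v))$. A lattice is {\it rational} if it has non-zero points on both axes. A diagonal matrix takes such a lattice to $\Lambda([0;\mathbf a],0)$ for some finite word $\mathbf a$ in positive integers. Since $F\ge F^{[\infty]}$, it has $\cV\ge1$.

\begin{lemma}\label{lem:glue}
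Let $\mathbf a_j$ be finite words in positive integers, let $d_j\to\infty$, and put $\alpha=[0;d_1,\mathbf a_1,d_2,\mathbf a_2,\ldots]$. Then $d_F(\alpha)^2=\limsup_j\cV([0;\mathbf a_j],0)$.
\end{lemma}

\begin{proof}
Let $Z=(x,y)$ and $Z'=(x',y')$ be the vectors of $\Lambda_\alpha$ given by the convergents which end just before $d_j$ and just before $d_{j+1}$. With $d=\min(d_j,d_{j+1})$ we have $|xy|,|x'y'|\le1/d$ and $|x'y|\ge1/2$. Put $t_j=|x/y|^{1/2}$, so that $t_{j+1}=|x'/y'|^{1/2}$.

The linear map $Z\mapsto(0,y)$, $Z'\mapsto(x',0)$ takes $\Lambda_\alpha$ to a lattice $\Lambda'$ of determinant $1+O(d^{-2})$, which is diagonally equivalent to $\Lambda([0;\mathbf a_j],0)$. In the coordinates at time $t$, the inverse map has ones on the diagonal, and its other entries are $xy/(ty)^2$ and $x'y'/(x'/t)^2$. Suppose that $t_j\le t\le t_{j+1}$ and that one of the two lattices has first minimum at least $1/2$ for $F_t$. Then $t|y|\ge1/4$ and $|x'|/t\ge1/4$, so the two minima agree up to a factor $1+O(1/d)$. Outside $[t_j,t_{j+1}]$ the first minimum of $\Lambda'$ is at most $d^{-1/2}$. Since $\cV(\Lambda')\ge1$, the lemma follows.
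\end{proof}

Call $c$ {\it attainable} if it is a limit of values of $\cV$ on rational lattices. The attainable numbers form a closed set, and $\Delta_Fc\in\DD_F$ for each of them by Lemma \ref{lem:glue}. By semicontinuity we have the following criterion:
\begin{equation}\label{eq:crit}
\begin{gathered}
c\text{ is attainable if }\cV(u,v)\ge c\text{ and there are rational points}\\
(u_n,v_n)\to(u,v)\text{ with }\limsup\cV(u_n,v_n)\le c.
\end{gathered}
\end{equation}

\subsection{Cuts}\label{sub:cuts}
Unless stated otherwise, from now on $F=F^{[p]}$ with $1\le p\le2$. Let $|u|,|v|<1$. There is one $t$ with $F_t(P)=F_t(Q)$, the {\it crossing time}. At this time $F_t(P)^2/\det\Lambda(u,v)$ equals
$$
D(u,v)=\frac1{1-uv}\left(\frac{(1-|uv|^p)^2}{(1-|u|^p)(1-|v|^p)}\right)^{1/p}.
$$
Up to a sign, this is the function in \cite[Theorem 6]{AD}. It is symmetric, $D(-u,-v)=D(u,v)\le D(|u|,|v|)$, and for $z>1$
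\begin{equation}\label{eq:r}
D\Bigl(\frac1z,v\Bigr)=\frac{(2+r+r^{-1})^{1/p}}{z-v},\qquad r=\frac{z^p-1}{1-|v|^p}.
\end{equation}
Formula \eqref{eq:GGM} says that $1/\Delta_p=D(\tau,\tau)$. Throughout,
$$
\beta=2-\sqrt3,\qquad c_1=D(\beta,\beta),\qquad c_2=D(\tfrac12,0)=(1-2^{-p})^{-1/p},\qquad \eps(c)=\log\frac1{c\Delta_p}.
$$
Note that $2\ath\beta=\ath\frac12=\ath\frac13+\ath\frac15$.

Two vectors $Z,Z'\in\Lambda$ are {\it linked at level $c$} if $F_t(Z)^2$ and $F_t(Z')^2$ are both at most $c\det\Lambda$ for some $t$. For each $Z$, the times with $F_t(Z)^2\le c\det\Lambda$ form an interval. Hence a chain of linked vectors from a vertical vector to a horizontal one shows that $\cV(\Lambda)\le c$.

We use continued fractions with integer digits of either sign, $|n_i|\ge2$:
$$
\langle n_1,\ldots,n_k\,|\,\xi\rangle=1/(n_1-1/(n_2-\cdots-1/(n_k-\xi)\cdots)).
$$
We omit the tail $\xi$ when it is $0$, and allow infinite words. If $u=\langle n_1,n_2,\ldots\rangle$ and $v=\langle m_1,m_2,\ldots\rangle$, we form the word $\ldots,m_2,m_1,n_1,n_2,\ldots$. A {\it cut} is a place between two digits, or at an end of the word. Its two {\it coordinates} are the continued fractions read from it to the right and to the left, and its {\it value} is $D$ of these coordinates. The central cut has coordinates $(u,v)$. The next one has coordinates $(\xi,1/(n_1-v))$, where $u=1/(n_1-\xi)$, and it corresponds in the same way to the basis $n_1P-Q,\ P$. Continuing in both directions, we see that
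\begin{equation}\label{eq:upper}
\text{for a finite word, $\cV(u,v)$ is at most the largest value of a cut.}
\end{equation}

For lower bounds, suppose that $F_t(P)=F_t(Q)\le F_t(P\pm Q)$. Then $P$ is a shortest vector, because $F_t(mP\pm nQ)\ge mF_t(P\pm Q)-(m-n)F_t(Q)$ for $m\ge n\ge1$, and likewise for $n\ge m$. So in this case
\begin{equation}\label{eq:lower}
\cV(u,v)\ge D(u,v).
\end{equation}
Comparing coordinates shows that \eqref{eq:lower} holds when $uv\le0$ and $|u|,|v|\le1/2$. In particular $c_2\le1/\Delta_p$. When $0<u,v\le1/2$, only the vector $R=P-Q$ can be shorter. We call $(u,v)$ {\it visible} if $F_t(R)\ge F_t(P)$ at the crossing time; then \eqref{eq:lower} holds.

\subsection{Bounds for the function $D$}\label{sub:bounds}
The lemmas of this subsection are computations, and we prove them in Appendix \ref{app}. Put $f(z)=1/(z^p-1)$. Let $\rho=\partial_vD/\partial_uD$, which is $-du/dv$ along a level curve.

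\begin{lemma}\label{lem:slope}
On the square $0<u,v\le1/2$ the following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item $\frac{u+v}{1+uv}\le(1-u^2)\,\partial_u\log D\le\frac95$.
\item If $v\le u$, then $\rho\le\frac{1-u^2}{1-v^2}\le1$.
\item Along a level curve, $|d\log\rho|\le\gamma\,|d\log(u/v)|$, where $\gamma=1+\frac{2u^2}{1-u^2}+\frac{2v^2}{1-v^2}$.
\item Along the curve $D=D(\eta,0)$, the ratio $(f(1/\eta)-f(1/u))/f(1/v)$ is non-increasing in $v$.
\end{enumerate}
\end{lemma}

By (a), $D$ increases in each variable on this square. For $v\le u\le1/3$, part (c) gives $\rho\ge(v/u)^{3/2}$, since $\rho=1$ on the diagonal. Following level curves, we obtain the comparisons below.

\begin{corollary}\label{cor:comp}
Let $u,v,u',v'\in[0,1/2]$. Then $D(u',v')\le D(u,v)$ in each of these cases:
\begin{enumerate}[label=\rm(\alph*)]
\item $u',v'\le\max(u,v)$, and either $u'+v'\le u+v$ or $\ath u'+\ath v'\le\ath u+\ath v$;
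\item $v'\le v\le u\le u'\le1/3$ and $u'^{5/2}+v'^{5/2}\le u^{5/2}+v^{5/2}$.
\end{enumerate}
\end{corollary}

In particular $c_1\le c_2$. The next lemma compares two neighbouring cuts.

\begin{lemma}\label{lem:next}
Let $a\ge3$ and $0<v\le1/2$. Then $D(\xi,\frac1{a-v})\le D(\frac1{a-\xi},v)$ if $|\xi|\le v$. The same is true if $-\frac1{a-v}\le\xi<0$ and $\frac{|\xi|-v}{|\xi|+v}\le a^{p-2}$.
\end{lemma}

\begin{lemma}\label{lem:visible}
A point $(u,v)\in(0,1/2]^2$ with $D(u,v)=c$ is visible if
\begin{enumerate}[label=\rm(\alph*)]
\item $c\le c_1$, or
\item $c\le1/\Delta_p$ and $|\ath u-\ath v|\le2\sqrt{\eps(c)}$.
\end{enumerate}
\end{lemma}

The last two lemmas concern the two kinds of steps in Minkowski's diagonal continued fraction (compare \cite{Mos}).

\begin{lemma}\label{lem:legendre}
If $0\le u,v<1$, $u(2-v)\le1$ and $v(2-u)\le1$, then $D(u,-v)\le c_2$. This applies in particular when $u,v\le1/2$.
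\end{lemma}

\begin{lemma}\label{lem:E}
On the region $\Sigma=\{0<u,v<\frac12:\frac u{1-u}+\frac v{1-v}<1\}$ there is a positive, locally Lipschitz function $E$ with these properties.
\begin{enumerate}[label=\rm(\alph*)]
\item $R$ is linked to both $P$ and $Q$ at level $E(u,v)$.
\item $\min(D,E)\le1/\Delta_p$.
\item $(1-u/2)^2\,\partial_u\log E\le-1/4$ and $|\partial_v\log E|\le2$, also for one-sided derivatives.
\end{enumerate}
\end{lemma}

\section{General overview of the idea for Theorem \ref{thm:main}}
We must show that every $c\in[1,1/\Delta_p]$ is attainable.
\begin{enumerate}
\item We look for a visible point on the curve $D(u,v)=c$ at which the other cuts have values at most $c$.
\item For $c\le c_1$ we start where the curve meets an axis, and expand $u$ and $v$ in turn. The digits grow quickly, so only the first few cuts need attention.
\item For $c>c_1$ we work near the diagonal, where an arc of length about $\sqrt{\eps(c)}$ is visible. If this arc is long enough, it meets one of six explicit products of thick Cantor sets.
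\item If the arc is too short and $c<c_2$, then $c$ is very close to $c_2$. We run the algorithm of Step 2 around the digit $2$.
\item If the arc is too short and $c\ge c_2$, then the bad parts of the arc have relative size $O(\eps(c))$. We avoid them one scale at a time.
\end{enumerate}
For $p=2$ we have $\tau=\beta$, and Step 2 already covers the whole range.

\section{Curves and products of Cantor sets}

\subsection{Alternating rounding}
The {\it distortion} of a monotone function on an interval is the supremum of the ratios of two of its difference quotients. Let $h$ be strictly monotone with distortion at most $K$, and suppose that its graph has no rational point.

Take finite words $\mathbf n,\mathbf m$ with values $x=\langle\mathbf n\rangle$ and $y=\langle\mathbf m\rangle$. Let $r,r'$ be the values of the reversed words; the empty word has value $0$. Define the tails $\xi,\zeta$ by
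$$
x^*:=h^{-1}(y)=\langle\mathbf n\,|\,\xi\rangle,\qquad h(x)=\langle\mathbf m\,|\,\zeta\rangle.
$$
A {\it step} appends to $\mathbf n$ the integer $n$ nearest to $1/\xi$. Write $1/\xi=n-\xi'$ with $|\xi'|\le1/2$, and put $x'=\langle\mathbf n,n\rangle$ and $h(x')=\langle\mathbf m\,|\,\zeta'\rangle$. The difference $\langle\mathbf n\,|\,\xi\rangle-\langle\mathbf n\rangle$ is a constant multiple of $1/(1/\xi-r)$, and the same holds for $\mathbf m$. Hence
\begin{equation}\label{eq:step}
\frac{x'-x^*}{x-x^*}=\frac{\xi'}{n-r},\qquad
\Bigl|\frac1{\zeta'}-r'\Bigr|\ge\frac{2|n-r|}K\,\Bigl|\frac1\zeta-r'\Bigr|.
\end{equation}

\begin{lemma}\label{lem:round}
Suppose that $|r|,|r'|\le1/4$, $|\zeta|\le1/2$ and $|1/\xi|\ge k-1/2$ for an integer $k\ge5$. Suppose that $h$ has distortion at most $K\le3$ on the interval from $x$ to $x^*+\frac16(x^*-x)$. Then this interval contains a point
$$
\langle\mathbf n,n_1,n_2,\ldots\rangle\quad\text{with image}\quad\langle\mathbf m,m_1,m_2,\ldots\rangle,\qquad |n_i|,|m_i|\ge k.
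$$
If $K\le5/3$, then all the new digits except $n_1$ are at least $2k$ in absolute value.
\end{lemma}

\begin{proof}
After one step $|n|\ge k$ and $|\xi'|\le1/2$, and \eqref{eq:step} gives $|1/\zeta'|\ge\frac7{2K}(k-\frac14)-\frac14$. This is at least $k-1/2$, and at least $2k-1/2$ if $K\le5/3$. The new reversed word again has value at most $1/4$ in absolute value. So we may exchange the two coordinates and repeat.

The process visits a sequence of points on the graph, with first coordinates $x,x^*,x',\ldots$. By \eqref{eq:step}, $|x'-x^*|\le\frac2{19}|x-x^*|$, and each later move is at most $\frac2{19}K<\frac13$ times the previous one. So the points stay within $\frac16|x-x^*|$ of $x^*$ and converge.
\end{proof}

\subsection{Thick sets}
A {\it gap} of a compact set in $\R$ is a bounded component of its complement, and its {\it hull} is its convex hull. Call the set {\it thick} if its gaps can be removed from the hull one after another so that each removal leaves, on both sides of the gap, an interval at least as long as the gap.

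\begin{lemma}[Gap lemma \cite{Hall,New}]\label{lem:gap}
Two thick sets intersect if their hulls intersect and neither set lies in a gap of the other.
\end{lemma}

\begin{proof}
Otherwise there are gaps $G,G'$ of the two sets, each containing exactly one endpoint of the other. If $|G|\ge|G'|$, the endpoint of $G'$ outside $G$ lies in a gap removed later than $G$, and we replace $G$ by this gap. Repeating, we get gaps of arbitrarily small length, so the two sets are at distance zero.
\end{proof}

Let $\cS$ consist of $0$ and all finite or infinite $[0;a_1,a_2,\ldots]$ with $a_i\ge2$. This is the set for which Cusick \cite{Cus} proved $\cS+\cS=[0,1]$. Let $\cT$ consist of $0$ and all finite or infinite $\langle n_1,n_2,\ldots\rangle$ with $|n_i|\ge4$. Let $\cT_k$ consist of $0$ and the elements of $\cT$ with $n_1\ge k$, and put $\cT'=\cT_4\cup(-\cT_{10})$. Then
$$
\cS=\{0\}\cup\bigcup_{n\ge2}\frac1{n+\cS},\qquad \cT_k=\{0\}\cup\bigcup_{n\ge k}\frac1{n+\cT},\qquad \cT=\cT_4\cup(-\cT_4).
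$$
The hulls of $\cS$ and $\cT$ are $[0,\frac12]$ and $[-\beta,\beta]$. Their longest gaps have lengths $1/15$ and $0.0229\ldots$.

\begin{lemma}\label{lem:thick}
Let $X$ be one of $\cS,\cT,\cT_4,\cT'$. If $g'\ne0$ and $|g''|\le4|g'|$ on the hull of $X$, then $g(X)$ is thick.
\end{lemma}

\begin{proof}
It suffices to consider the positive half of $X$. For $z\ge2$ put $\mu(z)=|g'(1/z)|/z^2$. Then $-4/z\le(\log\mu)'\le0$. In the coordinate $z$, the gap between the first digits $n$ and $n+1$ has length at most $1/2$ and ends at a point $z_0\ge3$. The hull of the piece with first digit $n$ precedes it and has length at least $1/2$. As $\mu$ is non-increasing, the image of this hull is at least as long as the image of the gap. On the other side,
$$
\int_{z_0}^\infty\mu\ge\frac{z_0}3\mu(z_0)\ge\mu(z_0)>\mu(z_0)\int_{5/2}^3(3/z)^4\,dz\ge\int_{z_0-1/2}^{z_0}\mu .
$$
Finally, the maps $\xi\mapsto g(1/(n+\xi))$ satisfy the hypothesis again. So we may remove the gaps in order of the sum of the absolute values of their digits.
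\end{proof}

\section{Four ranges of values}
The attainable set is closed. So whenever we use alternating rounding, we may discard the countably many $c$ whose level curve contains a rational point.

\subsection{Starting from an axis}

\begin{proposition}\label{prop:A}
Every $c\in(1,c_1]$ is attainable.
\end{proposition}

Define $\eta\le1/2$ by $D(\eta,0)=c$, and put $a=\lceil1/\eta\rceil\ge3$. Define $v^*$ by $D(1/a,v^*)=c$, and put $b=\lfloor1/v^*\rfloor$. Define $\xi_+,\xi_->0$ by
$$
D\Bigl(\frac1{a-\xi_+},\frac1{b+1}\Bigr)=c=D\Bigl(\frac1{a+\xi_-},\frac1b\Bigr).
$$
The following lemma, also proved in Appendix \ref{app}, shows that one of these two points is a good start.

\begin{lemma}\label{lem:start}
{\rm(a)} We have $b\ge5$ if $a=3$, $b\ge6$ if $a=4$, and $b\ge2a$ if $a\ge5$.

{\rm(b)} Suppose that $\xi_+>1/(b+2)$, and let $n$ be the integer nearest to $1/\xi_-$. Then $\xi_-\le a/13$, $n\ge\max(4,a,b/2)$, and
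$$
\frac{\kappa-1}{\kappa+1}\le a^{p-2},\qquad\text{where}\quad\kappa=\frac{b+1/n}{n-1/(2n+1)}.
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:A}]
There are two cases.
\begin{itemize}
\item[$(+)$] If $\xi_+\le1/(b+2)$, let $n\ge b+2$ be the integer nearest to $1/\xi_+$. Put $b'=b+1$, $n_1=n$, $k=n$.
\item[$(-)$] Otherwise take $n$ from Lemma \ref{lem:start}. Put $b'=b$, $n_1=-n$, $k=n+1$.
\end{itemize}
In both cases $k\ge\max(5,a+1)$ and $2k\ge b+2$.

Take the arc of $D=c$ between the lines $u=1/a$ and $v=1/b'$, and extend it beyond the second line by one fifth of its length in $u$. We claim that its distortion is less than $5/3$. As long as the distortion is at most $5/3$, the added piece changes $v$ by at most $1/(3b(b+1))$. Then $v$ varies by a factor at most $9/7$, and $u$ by a factor at most $1.1$. Also $u<0.36$ and $v<0.22$, so $\gamma<1.4$. By Lemma \ref{lem:slope}(c) the distortion is at most $(9.9/7)^{1.4}<5/3$. The claim follows by continuity.

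Make one step from the words $\mathbf n=(a)$ and $\mathbf m=(b')$. It appends the digit $n_1$. The tail $\zeta=b'-1/v^*$ lies in $(0,1)$ in case $(+)$, and in $(-1,0)$ in case $(-)$. So \eqref{eq:step} gives, respectively,
$$
|1/\zeta'|\ge\tfrac65(n-\tfrac13)\tfrac56-\tfrac16=k-\tfrac12,\qquad
|1/\zeta'|\ge\tfrac65n(1+\tfrac1b)-\tfrac1b\ge k-\tfrac12 .
$$
This step moves $u$ by at most one eighth of the original arc, so the interval required in Lemma \ref{lem:round} lies in the extended arc. That lemma, with the coordinates exchanged, gives a point $(u,v)$ with $D(u,v)=c$ and with the word
$$
\ldots,m_2,m_1,b',a,n_1,n_2,\ldots,\qquad|m_1|\ge k,\qquad|m_i|,|n_i|\ge2k\quad(i\ge2).
$$
This point is visible by Lemma \ref{lem:visible}(a). We now bound the other cuts.

\textbf{The cut between $a$ and $n_1$.} Write $u=1/(a-\xi)$. In case $(+)$ we have $0<\xi<1/(b+3/2)<v$. In case $(-)$ we have $\xi<0$, $1/v\le b+1/n$, and
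$$
1/|\xi|\ge n-\frac1{2n+1}\ge a-\frac1{b+1}\ge a-v.
$$
Hence $|\xi|\le\kappa v$. In both cases Lemma \ref{lem:next} shows that the value is at most $c$.

\textbf{The cut between $m_1$ and $b'$.} Its coordinates are at most $1/(a+3/4)$ and $1/(b-1/2)$ in absolute value. Their sum is at most $1/a+1/(b+1)$, because $(b+1)(b-1/2)\ge2a(a+3/4)$ by Lemma \ref{lem:start}(a). By Corollary \ref{cor:comp}(a), the value is at most $D(1/a,v^*)=c$.

\textbf{The remaining cuts.} Here one coordinate is at most $1/(b+1)<v^*$ in absolute value, and the other is at most $1/a$. So the value is at most $c$.

The last two bounds remain true if we truncate the word far from its centre. The other two cuts depend continuously on $(u,v)$. Thus \eqref{eq:upper} and \eqref{eq:crit} show that $c$ is attainable.
\end{proof}

\subsection{Long arcs near the diagonal}

\begin{proposition}\label{prop:B}
A number $c$ is attainable if {\rm(i)} $c\ge c_1$ and $\eps(c)\ge0.0071$, or if {\rm(ii)} $c\ge c_2$ and $\eps(c)\ge0.00073$.
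\end{proposition}

\begin{proof}
We use the following products $X\times Y$, rows 1--3 for (i) and rows 4--6 for (ii). The decimal endpoints are rounded.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
&X&Y&\text{hull of }X&\text{hull of }Y\\\hline
1&1/(3+\cT_4)&X&[0.3060,\,1/3]&[0.3060,\,1/3]\\
2&1/(3+\cT')&1/(4+\cT)&[0.3060,\,0.3452]&[0.2343,\,\beta]\\
3&1/(3+\cT')&1/(5+\cT)&[0.3060,\,0.3452]&[0.1898,\,0.2113]\\\hline
4&1/(3+\cS)&X&[2/7,\,1/3]&[2/7,\,1/3]\\
5&1/(3+1/(3+\cS))&1/(4-\cT_4)&[3/10,\,7/23]&[1/4,\,\beta]\\
6&1/(3+1/(2+\cS))&1/(4-\cT_4)&[2/7,\,5/17]&[1/4,\,\beta]
\end{array}
$$

\textbf{Choice of a row.} We need the curve $D=c$ to meet the product of the hulls, and only at visible points. Recall that $c\le D(\tau,\tau)\le D(\frac13,\frac13)$. By Corollary \ref{cor:comp}(a), the ranges of $D$ on rectangles 1 and 2 overlap, and so do those on rectangles 2 and 3. By Corollary \ref{cor:comp}(b), the minimum on rectangle 3 is below $c_1$. On these rectangles $|\ath u-\ath v|<0.168<2\sqrt{0.0071}$, so Lemma \ref{lem:visible}(b) applies in case (i).

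In case (ii), Corollary \ref{cor:comp} gives
$$
D(\tfrac27,\tfrac14)\le c_2,\qquad D(\tfrac7{23},0.255)\le D(\tfrac5{17},\beta),\qquad D(\tfrac27,\tfrac27)\le D(\tfrac7{23},\beta).
$$
We take row 6 if $c\le D(\frac5{17},\beta)$, row 4 if $c\ge D(\frac27,\frac27)$, and row 5 otherwise. In the last case $v\ge0.255$ on the part of the curve in the rectangle. In all three cases $|\ath u-\ath v|<0.054<2\sqrt{0.00073}$.

\textbf{The curve meets $X\times Y$.} Write the curve as $u=h(v)$ over the hull of $Y$. By Corollary \ref{cor:comp}, we have $0.22\le u<0.39$ in rows 1 and 4, and $v\le\beta\le u\le0.38$ in the other rows. So $\gamma\le2$, and $\rho$ lies between $1$ and $(v/u)^2$. In particular $\rho v/u\le4$. For $g(\xi)=h(1/(m\pm\xi))$, where $m$ is the first digit of $Y$, Lemma \ref{lem:slope}(c) gives
$$
|g''/g'|\le2v+\gamma v(1+\rho v/u)\le4 .
$$
By Lemma \ref{lem:thick} and the last part of its proof, $h(Y)$ and $X$ are thick. In rows 1 and 4, $h$ is an involution, so neither hull lies strictly inside the other. In the other rows, all gaps of $X$ and $h(Y)$ are shorter than $0.003$, and both hulls are longer than $0.004$. So Lemma \ref{lem:gap} applies.

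\textbf{The other cuts.} We claim that at any $(u,v)\in X\times Y$, every cut has value at most $\max(c,D(u,v))$. On a side built from $\cS$, the digits alternate in sign. The coordinates of each cut there have opposite signs and are at most $1/2$ in absolute value, so Lemma \ref{lem:legendre} bounds the value by $c_2$.

On a side built from $\cT$, the cut after the first digit is bounded by $D(u,v)$ by Lemma \ref{lem:next}. Its first condition applies, except for negative tails of $u$ in rows 2 and 3. For those, $|\xi|\le\beta<2v$ and the second condition applies. All later cuts have coordinates at most $\beta$ in absolute value, and so have value at most $c_1$, unless the expansion of $v$ begins with $4,4$. In that case the coordinates are at most $0.27$, while $u+v>0.54$. Corollary \ref{cor:comp}(a) then bounds the value by $D(u,v)$.

Rational points are dense in $X\times Y$, so \eqref{eq:upper} and \eqref{eq:crit} complete the proof.
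\end{proof}

\subsection{Values just below $c_2$}

\begin{proposition}\label{prop:C}
If $c_1\le c<c_2$ and $\log(c_2/c)\le0.0071$, then $c$ is attainable.
\end{proposition}

\begin{proof}
Take $u=1/(2+\xi)$ and $v=-\zeta$ with $0\le\xi,\zeta\le1/20$. The two cuts next to the digit $2$ have logarithmic values $G(\xi,\zeta)=\log D(u,v)$ and $G(\zeta,\xi)$. Let $\phi$ be their maximum. By \eqref{eq:lower}, $\cV(u,v)\ge e^{\phi(\xi,\zeta)}$.

We show that level curves of $\phi$ have distortion at most $3$ in the triangle $\zeta\le\xi$. Put $s=p-1$ and $z=2+\xi$. Take $r$ from \eqref{eq:r} and put $\vartheta=\frac{r-1}{r+1}$. Then
$$
-\partial_\xi G=\frac1{z+\zeta}-\vartheta A(\xi),\quad
-\partial_\zeta G=\frac1{z+\zeta}-\vartheta B(\zeta),\quad
A(\xi)=\frac{z^s}{z^p-1},\quad B(\zeta)=\frac{\zeta^s}{1-\zeta^p}.
$$
On the whole square we have $0.64\le A\le1$ and $B\le\frac{20}{19}20^{-s}$. Since $\log(2.05^p-1)$ is concave in $p$, we also have $0\le\vartheta\le\frac12\log r\le0.051+0.71s$.

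If $s\le1/6$, both derivatives lie in $[0.297,0.5]$. The same then holds for $-\phi$, and the distortion is at most $(0.5/0.297)^2<3$.

If $s\ge1/6$, then $B<A$, so $((2+\xi)^p-1)(1-\xi^p)$ increases in $\xi$. By \eqref{eq:r}, $\phi=G$ on the triangle. We have $\vartheta B\le0.146$, so $-\partial_\zeta G\in[0.33,0.5]$. At $\zeta=0$ we have $-\partial_\xi G=1/(z(z^p-1))$, which exceeds $0.152$ and varies by a factor less than $1.1$. For $\zeta>0$ it is smaller by at most $\zeta/4+2\zeta^p/(z(z^p-\zeta^p))<0.039$. So the distortion is less than $2.3$.

Since $\phi(0,0)=\log c_2$, the curve $\phi=\log c$ meets $\zeta=0$ at a point $\xi_0\le0.0071/0.152$. Put $n=\lceil1/\xi_0\rceil\ge22$. The curve has $|d\zeta/d\xi|\le2$, so it meets $\xi=1/n$ at some $\zeta_1\in(0,1/200)$. Start with the word $(n)$ for $\xi$ and the empty word for $\zeta$. The tail on the side of $\xi$ lies in $(0,1)$. One step on the side of $\zeta$ appends a digit $m\ge200$, and by \eqref{eq:step} it makes the tail on the side of $\xi$ smaller than $1/100$ in absolute value.

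Now Lemma \ref{lem:round} gives a point of the curve at which all digits other than the $2$ are at least $5$ in absolute value. The remaining cuts have coordinates at most $1/4<\beta$ in absolute value, also after truncation, so their values are at most $c_1\le c$. Apply \eqref{eq:upper} and \eqref{eq:crit}.
\end{proof}

\subsection{Values near the top}

\begin{proposition}\label{prop:D}
If $c\ge c_2$ and $0<\eps(c)\le0.00073$, then $c$ is attainable.
\end{proposition}

\begin{proof}
Write $\eps=\eps(c)$ and $c=D(\omega,\omega)$, so that $\beta\le\omega\le1/3$. Let $J_0$ be the arc of $D=c$ on which $|u-\omega|\le41\eps/32$. We measure lengths of arcs in the coordinate $u$. On $J_0$ we have $1/4<u,v<0.335$ and $1.015^{-1}\le\rho\le1.015$, by Lemma \ref{lem:slope}(c). All its points are visible by Lemma \ref{lem:visible}(b).

\textbf{Obstacles.} Let $u=[0;a_1,a_2,\ldots]$ have convergents $p_n/q_n$; if $u$ is rational, take the last digit to be at least $2$. Put $Y_n=q_nP-p_nQ$. Let $x_n=[0;a_{n+2},a_{n+3},\ldots]$. Let $y_n$ be the ratio of the first coordinates of $Y_{n-1}$ and $Y_n$, with $y_0=-v$. The determinant of the lattice, divided by the absolute value of the product of the coordinates of $Y_n$, equals $a_{n+1}+x_n+y_n$.

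Call $n$ {\it skipped} if this number is less than $2$. Then $n\ge1$, $a_{n+1}=1$ and $x_n+y_n<1$. The pair $Y_n,Y_{n+1}$ corresponds to a cut with coordinates $(-x_n,y_{n+1})$, and the numbers attached to $n$ and $n+1$ are $1/y_{n+1}+x_n$ and $1/x_n+y_{n+1}$. Their sum is at least $4$, so two consecutive indices are never both skipped. If neither is skipped, then $Y_n$ and $Y_{n+1}$ are linked at level $c$ by Lemma \ref{lem:legendre}.

A {\it window} $\Omega$ is the open interval of numbers whose expansion begins with a given word $a_1,\ldots,a_n,1$. Its {\it height} is $q=q_{n+1}$. For $u\in\Omega$, a diagonal matrix takes $Y_{n-1},Y_n,Y_{n+1}$ to the vectors $Q,R,P$ of the lattice $\Lambda(u_\Omega,v_\Omega)$, where
$$
u_\Omega=\frac{x_n}{1+x_n}=\frac{q_{n+1}u-p_{n+1}}{q_{n-1}u-p_{n-1}},\qquad
v_\Omega=\frac{y_n}{1+y_n}=\frac{q_{n-1}-p_{n-1}v}{q_{n+1}-p_{n+1}v}.
$$
The {\it forward obstacle} of $\Omega$ is the set of points of $J_0$ with $u\in\Omega$, $(u_\Omega,v_\Omega)\in\Sigma$ and $\min(D,E)(u_\Omega,v_\Omega)>c$. {\it Backward obstacles} are defined by exchanging $u$ and $v$.

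Suppose that $u$ is rational and $(u,v)\in J_0$ lies in no forward obstacle. By Lemma \ref{lem:E}(a), a chain of vectors linked at level $c$ joins $Q$, through $P$, to a horizontal vector. Since $F_t(Q)$ increases for $t\ge1$, we get
\begin{equation}\label{eq:half}
\min_{Z\ne0}F_t(Z)^2\le c\det\Lambda(u,v)\qquad\text{for all }t\ge1.
\end{equation}

\textbf{Obstacles are short.} The only window of height less than $4$ that can meet the projection of $J_0$ belongs to the word $2,1$. There $u_\Omega+v_\Omega<1/2$, so $D(u_\Omega,v_\Omega)<c_2$ and the obstacle is empty.

Let $q\ge4$. Along $J_0$ we have
$$
|du_\Omega/du|\ge q^2(1-u_\Omega/2)^2,\qquad|dv_\Omega/du|\le1.5/q^2 .
$$
Move in the direction in which $u_\Omega$ increases. Then $x_n+y_n$ increases, so the points with $(u_\Omega,v_\Omega)\in\Sigma$ form an arc. On this arc, by Lemma \ref{lem:E}(c), $\log E$ decreases at a rate at least $q^2/4-3/q^2\ge0.238q^2$.

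Wherever $D\ge c\ge c_2$, Corollary \ref{cor:comp}(a) gives $\frac{u_\Omega+v_\Omega}{1+u_\Omega v_\Omega}\ge\frac12$. Also $\frac{(1-u/2)^2}{2(1-u^2)}\ge\frac38$ for all $u\in[0,1)$. So by Lemma \ref{lem:slope}(a), $\log D$ increases there at a rate at least $3q^2/8-3.6/q^2\ge0.36q^2$.

Thus the obstacle is an arc. On it $c<\min(D,E)\le ce^\eps$, by Lemma \ref{lem:E}(b). So its length is at most $(0.238^{-1}+0.36^{-1})\eps/q^2$. Allowing the factor $1.015$ for backward obstacles, we find that
\begin{equation}\label{eq:short}
\text{every obstacle of height $q$ is an arc of length at most }7.1\,\eps/q^2 .
\end{equation}

\textbf{Windows are sparse.} Two windows are nested or disjoint. In a strictly decreasing chain of windows, the heights are at least $\varphi_0,\varphi_1,\ldots$ times the first height, where
$$
(\varphi_0,\varphi_1,\ldots)=(1,\tfrac32,\tfrac52,4,\tfrac{13}2,\ldots),\qquad\varphi_{j+1}=\varphi_j+\varphi_{j-1}.
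$$
Indeed, $q_n\ge q_{n+1}/2$ when $a_{n+1}=1$.

Now take two disjoint windows. Let $a_1,\ldots,a_n,1$ be the word with the larger digit at the first place $i$ where their words differ, and let $q$ be its height. Then $i\le n$, and the fraction $[0;a_1,\ldots,a_i]$ separates the two windows. Its denominator is less than $q$, while the endpoints of the window of height $q$ have denominators in $[q,2q)$. So the two windows are more than $1/(2q^2)$ apart.

\textbf{Avoiding the obstacles.} We construct arcs $J_0\supset J_1\supset\cdots$ such that, with $N=4^{m+1}$, the arc $J_m$ has length $41\eps/N^2$ and misses all obstacles of height less than $N$. Both projections of $J_m$ are shorter than $1/(32N^2)$. So the windows of height in $[N,4N)$ which meet one projection form a chain, with at most three members. By \eqref{eq:short}, we have to remove at most six arcs, of total length at most
$$
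2\cdot7.1\,(1+\tfrac49+\tfrac4{25})\,\eps/N^2<22.8\,\eps/N^2 .
$$
One of the at most seven remaining arcs is longer than $2.6\,\eps/N^2>41\eps/(4N)^2$. We choose $J_{m+1}$ inside it.

\textbf{Rational endpoints.} Fix $m$ and start with $J=J_m$. Suppose that some window contains the $u$-projection of $J$ and has a forward obstacle meeting $J$. Take the largest such window, remove its obstacle from $J$, keep the longer remaining arc, and repeat. The windows used form a strictly decreasing chain, with heights at least $N$. Since $\sum_i2^i\varphi_i^{-2}<5$, after $j$ steps the arc has length at least $2^{-j}(41-35.5)\eps/N^2$. The next window would have length at most $(\varphi_jN)^{-2}$, and $\varphi_j^2/2^j\to\infty$. So the process stops.

Let $u'$ be a rational number with the least denominator in the projection of the final arc. A window containing $u'$ has endpoints with smaller denominators, so it contains the whole projection. Hence the point $(u',v')\in J_m$ lies in no forward obstacle, and \eqref{eq:half} holds for it. In the same way we find $(u'',v'')\in J_m$ with $v''$ rational, for which \eqref{eq:half} holds for all $t\le1$.

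The lattice $\Lambda(u',v'')$ is rational. It is the image of $\Lambda(u',v')$ under an upper triangular matrix which tends to the identity as $m\to\infty$. Such a matrix changes $F_t$ by a factor $1+o(1)$, uniformly in $t\ge1$. Comparing with $\Lambda(u'',v'')$ for $t\le1$ in the same way, we get $\cV(u',v'')\le c+o(1)$. The points $(u',v'')$ converge to a point of $J_0$, so \eqref{eq:crit} applies.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $1\le p\le2$ and $1<c<1/\Delta_p$. If $c\le c_1$, apply Proposition \ref{prop:A}. If $c_1<c<c_2$, apply Proposition \ref{prop:B}(i) or Proposition \ref{prop:C}; one of them applies because $\log(c_2/c)\le\eps(c)$. If $c\ge c_2$, apply Proposition \ref{prop:B}(ii) or Proposition \ref{prop:D}. The attainable set is closed, so it contains $[1,1/\Delta_p]$. By Lemma \ref{lem:glue}, $[\Delta_p,1]\subset\DD^{[p]}$. The opposite inclusion is \cite[Theorem 4]{AD}.

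Now let $2<p<\infty$, and put $g=(\sqrt5-1)/2$. The function
$$
j(s)=\frac{(1+s^{p/2})^{2/p}}{1+s}
$$
is strictly decreasing on $[0,1]$, with $j(0)=1$. By \cite[Theorem 4]{AD}, the minimum of $\DD^{[p]}$ is $\Delta_pj(g^2)$, attained at $\alpha=g$. Note that $g^2>1/3$. We show that $d_F(\alpha)^2<j(1/3)$ implies $d_F(\alpha)^2=j(g^2)$.

Two successive shortest vectors of $\Lambda_\alpha$ for the norms $F_t$ come from convergents, form a basis, and are both shortest at their crossing time \cite[Section 5]{AD}. The square of their length at that time is
$$
D(u,v)\ge\frac{(1+|uv|^{p/2})^{2/p}}{1-uv},
$$
where $(u,v)$ are the coordinates of the basis. So eventually $uv<-1/3$. Two convergents which lie on opposite sides of $\alpha$ and form a basis are consecutive. Hence
$$
[0;a_{n+1},a_{n+2},\ldots]\cdot[0;a_n,\ldots,a_1]>1/3
$$
for all large $n$. The two such products next to a digit $a_n$ are $\xi/(a_n+\zeta)$ and $\zeta/(a_n+\xi)$, with $\xi,\zeta\in[0,1]$. If $a_n\ge2$, the smaller one is at most $1/3$. So $a_n=1$ for all large $n$, and $d_F(\alpha)=d_F(g)$.

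For $p=\infty$ the same argument works with $j(s)=1/(1+s)$; this case is classical.
\end{proof}

\section{Norms whose spectrum has gaps}
Lemma \ref{lem:round} needs a level curve without sharp corners. We now add corners which lead the curve through the gaps of the product Cantor set.

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
For $\eta>0$, let $\cN_\eta$ be the set of $F\in\cN$ such that $\DD_F$ misses an open subinterval of $(\Delta_F,\min(1,\Delta_F+\eta))$. This set is open, since $\delta_F(\alpha)$ is continuous in $F$, uniformly in $\alpha$. Also, $\Delta_F$ is never isolated in $\DD_F$: from $F^{[2]}\le F\le F^{[1]}$ we get $1<\cV(1/n,0)\to1$. By Baire's theorem, it suffices to show that $\cN_\eta$ is dense.

\textbf{The norm.} Let $F\in\cN$, fix a small $\sigma>0$, and put $F'=(1-\sigma)F+\sigma F^{[1]}$. Fix numbers
$$
\sigma/10=s_0<s_1<\cdots<s_M,\qquad1<s_M<5/4,
$$
whose successive differences are strictly decreasing and at most $s_0^2/20$. Put $\ell=2s_M+1>3$. Let $k$ be a large integer; all asymptotic notation refers to $k\to\infty$. Put
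$$
c=1+\frac\ell{k^2},\qquad u_j=\frac1{k+j},\qquad v_j=\frac1{\lfloor k/s_j\rfloor+1/2}\qquad(0\le j\le M).
$$
Let $(x_j,y_j)$ be the solution near $(1,1)$ of $y_j=1-v_jx_j/k$ and $cx_jy_j(1-u_jv_j)=1$. Then
$$
1-x_j=(\ell-2s_j+o(1))k^{-2},\qquad u_jy_j=k^{-1}-(j+o(1))k^{-2}.
$$
Let $\chi$ interpolate linearly the values $\chi(0)=0$ and $\chi(u_jy_j)=1-x_j$. Extend its last segment up to $k^{-1}+\frac12k^{-2}$, and continue it with slope $\sigma$. The slopes are $(1+o(1))/k$, then $2(s_{j+1}-s_j)+o(1)$ for $j=M-1,\ldots,0$, and then $\sigma$. So $\chi$ is convex. Let $H\in\cN$ be the norm with unit ball
$$
F'(x,y)\le1+3/k,\qquad x^2+y^2\le1,\qquad|x|+\chi(|y|)\le1,\qquad|y|+|x|/k\le1 .
$$
This ball contains that of $F'$, so $F'/(1+3/k)\le H\le F'$. Within distance $3/(2k)$ of the axes, its boundary is given by the last two conditions.

For small $u,v$ the analogue of $D$ for this norm is $D_H(u,v)=1/(xy(1-uv))$, where $(x,uy)$ and $(vx,y)$ lie on the boundary of the ball. Thus
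\begin{equation}\label{eq:xy}
x\le1-\chi(|u|y),\qquad y\le1-|v|x/k,
\end{equation}
with equality if $|u|,|v|\le3/(2k)$. By construction $D_H(u_j,v_j)=c$. We claim that for every irrational $\alpha$,
\begin{equation}\label{eq:missed}
|d_H(\alpha)^2-c|\ge s_0^2/(2k^3).
\end{equation}
Since $\Delta_H\le\sqrt3/2$, this gives $H\in\cN_\eta$ for large $k$, and so proves density. We may assume that $d_H(\alpha)^2\le c+k^{-3}$.

\textbf{Reduction to cuts.} Consider a late time at which the Euclidean shortest vector changes. Then the lattice has a basis of two Euclidean shortest vectors. Their common length is at least $1$, and it is $1+O(k^{-2})$ because $H\ge F^{[2]}$. So they are orthogonal up to $O(1/k)$, and all other non-zero vectors, apart from their negatives, are longer than $1.4$. One of the two therefore has $H$-length $1+O(k^{-2})$. As $F'\ge F^{[2]}+\sigma(F^{[1]}-F^{[2]})$, it lies within $O(1/k)$ of an axis, and then so does the other.

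With suitable signs, the successive Euclidean shortest vectors satisfy $Z_{i+1}=n_iZ_i-Z_{i-1}$ with integers $n_i$. So they form the cuts of a word, and all late cuts have coordinates $O(1/k)$. At the crossing time for $H$, the two vectors of such a cut are still the shortest ones. Between crossing times we use the convexity of $H_t(Z_i)$ in $\log t$. It follows that $d_H(\alpha)^2$ is the upper limit of $D_H$ over the cuts.

At a late cut $D_H=1+O(k^{-2})$, so $x,y=1-O(k^{-2})$. Then \eqref{eq:xy} gives
\begin{equation}\label{eq:model}
\log D_H(u,v)\ge\chi(|u|)+|v|/k+uv+O(k^{-3}),
\end{equation}
with equality if $|u|,|v|\le3/(2k)$.

\textbf{The value $c$ is missed.} Let $n$ be the first digit of $u$ at a late cut. If $|n|\le k-1$, then $|u|\ge k^{-1}+0.9k^{-2}$. Since $|v|/k+uv\ge-|v|(|u|-1/k)$, inequality \eqref{eq:model} gives
$$
k^2\log D_H\ge\ell-2s_0+0.4\sigma-o(1)=\ell+0.2\sigma-o(1),
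$$
a contradiction. So all late digits are at least $k$ in absolute value. Hence $|u|,|v|\le1/(k-1)$ and $|u-1/n|\le(1+o(1))k^{-3}$.

If $|n|\ge k+M$, then $k^2\log D_H\le3+o(1)$. If $|n|=k+j$ with $j<M$ and $uv\le0$, then $k^2\log D_H\le\ell-2s_j+o(1)$. Both bounds are less than $\ell$ by a fixed amount.

It remains to treat $|n|=k+j$ and $uv>0$, and we may take $u,v>0$. The number $1/v$ is within $o(1)$ of an integer, while $1/v_j$ is half an odd integer. So $|v-v_j|\ge0.4s_0^2k^{-2}$. For $u$ within $2k^{-3}$ of $u_j$ and $0<v\le3/(2k)$, the equalities in \eqref{eq:xy} give
$$
\partial_v\log D_H=(2+o(1))/k,\qquad|\partial_u\log D_H|\le s_0^2/10+o(1).
$$
Therefore $|\log D_H(u,v)-\log c|\ge0.6s_0^2k^{-3}$. This proves \eqref{eq:missed}.
\end{proof}

\section{Hausdorff dimension of level sets}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Put $c=\delta/\Delta_p>1$. We have shown that $c$ is attainable, so there are words $\mathbf a_j$ with $\cV([0;\mathbf a_j],0)\to c$. Choose $A\ge2$ with $D(1/A,1/A)<c$. By \eqref{eq:upper}, every word $\mathbf b$ with digits at least $A$ has $\cV([0;\mathbf b],0)<c$. By \cite{Good,MU}, for large $B$ the set $E_{A,B}$ of numbers with all partial quotients in $[A,B]$ has dimension greater than $1/2$.

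Cut the expansion of an element of $E_{A,B}$ into blocks $\mathbf b_j$ of lengths $L_j$, and insert the word $(j,\mathbf a_j,j)$ before $\mathbf b_j$. By Lemma \ref{lem:glue}, the resulting number has $\delta_p=\delta$. By \cite[Lemma 7.1]{Sh2}, such an insertion does not decrease the dimension if $L_j\to\infty$ and the logarithms of the continuants of the first $n+1$ inserted words have sum $o(L_1+\cdots+L_n)$. This holds when $L_j$ grows fast enough.
\end{proof}

\appendix

\section{Proofs of the technical lemmas}\label{app}
We write $U=u^p$, $V=v^p$, $w=uv$, $W=w^p$ and $\hat z=z/(1-z)$. Put
$$
S=1+\hat U+\hat V,\qquad\Theta(w)=\tfrac1p\log(1-W)-\log(1-w).
$$
Then $D^p=Se^{p\Theta}$ for $u,v\ge0$.

\begin{proof}[Proof of Lemma \ref{lem:slope}]
With $u=e^{-s}$, put
$$
\psi(u)=\frac{u^{p-1}-u}{1-u^p}=\frac{\sinh((2-p)s/2)}{\sinh(ps/2)}.
$$
Since $0\le2-p\le p$, this function is non-decreasing in $u$ and takes values in $[0,1]$. Differentiation gives
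$$
(1-u^2)\,\partial_u\log D=\frac{u+v}{1+uv}+\psi(u)-\frac{2v(1-u^2)}{1-w^2}\psi(w).
$$
The last term is at most $\psi(u)$, which gives (a). For $v\le u$ we have $\psi(v)\le\psi(u)$ and $v(1-u^2)\le u(1-v^2)$, which gives (b).

For (c) we may assume $v\le u$. With $T=\hat w-\hat W\ge0$,
$$
X:=u\,\partial_u\log D=\hat U+\hat w-2\hat W=\frac{\hat U(1+\hat U)}S+T,
$$
and similarly for $Y=v\,\partial_v\log D$. Put $\lambda=Y/X=\rho v/u\le1$. Along a level curve $d\log u=-\lambda\,d\log v$, so
$$
\frac{d\log\lambda}{d\log v}=\frac{p\hat V(1+\hat V)+\lambda^2p\,\hat U(1+\hat U)+(1-\lambda)^2C}Y,\qquad C=\hat w(1+\hat w)-2p\hat W(1+\hat W).
$$
The numerator is non-negative, since $2\hat W(1+\hat W)\le\hat V(1+\hat V)$. Next, $C\le T(1+\hat w+\hat W)\le2T$. Also $p(1+2\hat U)=p\coth(ps/2)$ increases with $p$, so $pS\le\gamma+1$. Hence the numerator is at most $(\gamma+1)(Y+\lambda^2X)$, and the derivative lies in $[0,(\gamma+1)(1+\lambda)]$. As $d\log(v/u)=(1+\lambda)\,d\log v$ and $\gamma\ge1$, this gives (c).

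For (d), let $c=D(\eta,0)$. The ratio equals $1+c^p(1-e^{-p\Theta})/\hat V$, which is $1$ if $p=1$. For $p>1$ we have $\Theta'=(1-\psi(w))/(1-w^2)$, so $\Theta\ge(1-w^2)w\Theta'$. Therefore
$$
0\le\frac{d\log(1-e^{-p\Theta})}{d\log w}\le\frac{w\Theta'}\Theta\le\frac1{1-v}\le\frac p{1-V}=\frac{d\log\hat V}{d\log v}.
$$
Since $d\log w/d\log v\le1$ along the curve, (d) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:next}]
Put $z=a-v$. Both values of $r$ in \eqref{eq:r} are at least $1$, so the claim is that
$$
(z^p-1)(1-v^p)\le((a-\xi)^p-1)(1-|\xi|^p).
$$
This is clear if $|\xi|\le v$. If $v<-\xi\le1/z$, it follows from
$$
\frac{|\xi|^p-v^p}{1-|\xi|^p}\le\frac{pz^{1-p}(|\xi|-v)}{1-z^{-p}}\le\frac{p(|\xi|+v)}{z(1-z^{-p})}\le\frac{(a+|\xi|)^p-z^p}{z^p-1}.\qedhere
$$
\end{proof}

For the next three proofs put $x=\hat u$ and $y=\hat v$. A diagonal matrix takes $P,Q,R$ to $(1+y,x)$, $(y,1+x)$, $(1,-1)$, and the determinant becomes $1+x+y$. In these coordinates $F_t(P)\le F_t(R)$ if and only if $t^{2p}\ge r_1$, and $F_t(Q)\le F_t(R)$ if and only if $t^{2p}\le1/r_2$, where
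$$
r_1=\frac{(1+y)^p-1}{1-x^p},\qquad r_2=\frac{(1+x)^p-1}{1-y^p}.
$$
So $(u,v)$ is visible if $r_1r_2\le1$. Put $\vartheta_i=\max(0,\frac{r_i-1}{r_i+1})$. For $j\ge2$ we have $(-1)^j\binom pj\ge0$. Hence, for $x+y\le1$,
\begin{equation}\label{eq:theta}
\vartheta_1\le\frac{(1+y)^p+(1-y)^p-2}{(1+y)^p-(1-y)^p}\le\frac{(2^p-2)y^2}{2^py}=(1-2^{1-p})y\le\frac{py}4 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:visible}]
(a) By Corollary \ref{cor:comp}(a), $\ath u+\ath v\le2\ath\beta$, that is, $x+y+2xy\le1$. For $p=2$ this is equivalent to $r_1r_2\le1$. The quotient
$$
\frac{(1+x)^p-1}{1-x^p}=\int_1^{1+x}z^{p-1}dz\Big/\int_x^1z^{p-1}dz
$$
increases with $p$, and hence so does $r_1r_2$.

(b) Let $c=D(\omega,\omega)$, $\eps=\eps(c)$ and $\theta=\ath u-\ath v$. The derivative of $\log D(\omega,\omega)$ with respect to $2\ath\omega$ is $(\omega+\omega^{p-1})/(1+\omega^p)\le1$. So $\ath u+\ath v\le2\ath\omega\le2\ath\tau-\eps$. Also $1+x+y=e^{\ath u+\ath v}\cosh\theta$. By \eqref{eq:GGM}, for every $t$,
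$$
\frac{F_t(R)^2}{1+x+y}\ge\frac{2^{2/p}}{1+x+y}\ge\frac{e^\eps}{\Delta_p\cosh\theta}\ge ce^{2\eps-\theta^2/2}\ge c.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:legendre}]
In this region $1-2V+UV\ge0$, because $v^{-p}+u^p\ge2((v^{-1}+u)/2)^p\ge2$. So
$$
\partial_u\log D(u,-v)=-\frac v{1+uv}+\frac{u^{p-1}(1-2V+UV)}{(1-U)(1-UV)}
$$
is non-decreasing in $u$. By convexity and symmetry, it is enough to check the boundary pieces $u=0$, $v\le1/2$ and $1/v+u=2$. The first is clear. On the second, the lattice is diagonally equivalent to the one spanned by $(1+y,x)$ and $(1,-1)$, now with $x=u$ and $y=1-x$. There $r_1\ge1$, and \eqref{eq:r} and \eqref{eq:theta} give
$$
D(u,-v)^p=\frac{2^{2-p}}{1-\vartheta_1^2}\le\frac{2^{2-p}}{1-(1-2^{1-p})^2}=c_2^p.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:E}]
Put $N_i=(4/(1-\vartheta_i^2))^{1/p}$ and $E=\max(N_1,N_2)/(1+x+y)$. At the time $t^{2p}=\max(1,r_1)$ we have $F_t(P)^2\le F_t(R)^2=N_1$. The same argument applies to $Q$, which proves (a).

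If $r_1r_2\le1$, then $D\le\cV\le1/\Delta_p$. Otherwise we may assume $r_1\ge r_2$, so that $r_1>1$. At the time $t^{2p}=r_1$ we have $F_t(P)=F_t(R)\le F_t(P-R)$. Since $x(1+y)\le1$, we have $r_1x^p\le1$, so
$$
t^p\bigl(F_t(P+R)^p-F_t(P)^p\bigr)\ge(2+y)^p-(1+y)^p-r_1x^p\ge0 .
$$
Thus $P$ is a shortest vector, and $E\le\cV\le1/\Delta_p$. This proves (b).

By \eqref{eq:theta} and its symmetric form,
$$
0\le\partial_x\log N_1=\frac{\vartheta_1x^{p-1}}{1-x^p}\le\frac14,\qquad
0\le\partial_x\log N_2=\frac{\vartheta_2(1+x)^{p-1}}{(1+x)^p-1}\le\frac{1+x}{2(2+x)}.
$$
Hence $\frac1{2(2+x)}\le-\partial_x\log E\le\frac1{1+x+y}$, and likewise in $y$. Finally $dx/du=(1+x)^2$ and $(1+x)(1-u/2)=1+x/2$, which gives (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:start}(a)]
For $a=3$ use $c\le c_1\le D(\frac13,\frac15)$, from Corollary \ref{cor:comp}(a). Let $a\ge4$ and $u=1/a$. Take $v=1/6$ if $a=4$, and $v=u/2$ if $a\ge5$. Since $e^{p\Theta}\ge(1-W)(1+p\hat w)\ge1+pw-W$, we have $D^p\ge S+pw-W$. As $c^p\le1+f(a-1)$, it is enough to prove
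\begin{equation}\label{eq:L}
a^p(\hat V+pw-W)\ge L:=a^p(f(a-1)-f(a))=\frac{a^p-(a-1)^p}{((a-1)^p-1)(1-a^{-p})}.
\end{equation}
Put $s=p-1$. For $a=4,5$, the geometric mean of $z$ over $[1,a-1]$ exceeds $\frac12(a-\frac12)$. Write $a^p-(a-1)^p$ and $(a-1)^p-1$ as integrals of $pz^s$ and apply Jensen's inequality to each. This gives $L\le2^s/((a-2)(1-a^{-p}))$. This bound is convex in $s$, so
$$
L\le\tfrac23+\tfrac25s\quad(a=4),\qquad L\le\tfrac5{12}+\tfrac5{18}s\quad(a=5).
$$
For $a=4$, the left side of \eqref{eq:L} is at least
$$
(\tfrac23)^p+9^{-p}-6^{-p}+\tfrac16p\,4^s\ge0.777+0.127s+0.39s^2>\tfrac23+\tfrac25s .
$$
For $a\ge5$ it is at least $2^{-p}-(u/2)^p+\frac p2u^{2-p}$, which is concave in $u$. On the other hand,
$$
L=\frac{(1-u)^{-p}-1}{(1-u^p)(1-\hat u^p)}
$$
is convex in $u$ and vanishes at $0$. So it suffices to check $u=1/5$. There the concave function is at least $0.5+0.004s+0.29s^2>\frac5{12}+\frac5{18}s$. In both quadratic bounds we used Taylor polynomials at $s=0$, together with $6^{-p}-9^{-p}\le1/18$ and $10^{-p}\le0.1-0.09s$.
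\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:start}(b)]
Put $a'=a-1/(b+2)$.

First let $a\le5$. By Lemma \ref{lem:slope}(b), $\frac1{a+\xi_-}\ge\frac1{a'}-\frac1{b(b+1)}$, that is,
$$
\xi_-\le\frac{a'^2}{b^2+b-a'}-\frac1{b+2}.
$$
For $(a,b)=(4,6)$ this gives $\xi_-\le0.269$, $n\ge4$ and $\kappa<5/3$. For $(a,b)=(5,10)$ it gives $\xi_-\le0.147$, $n\ge7$ and $\kappa<3/2$. For $a=3$ it gives $\xi_-\le1/b$, so $n\ge b$ and $\kappa<3/2$. In the remaining cases $b\ge7$, and it gives $\xi_-\le1.26/b$, so $n\ge0.72b$ and $\kappa<3/2$. In every case $\frac{\kappa-1}{\kappa+1}\le\frac1a\le a^{p-2}$, and the other claims hold too.

Now let $a\ge6$, so that $b\ge2a\ge12$. Put $g(z)=\log(f(a-1)-f(z))$. Apply Lemma \ref{lem:slope}(d) at $v=1/(b+1)$ and $v=1/b$. Since $1/\eta\ge a-1$ and $a-\xi_+<a'$, we get
\begin{equation}\label{eq:int}
\int_{a'}^{a+\xi_-}g'(z)\,dz\le\log\frac{f(b)}{f(b+1)}=\int_b^{b+1}\frac{p\,dz}{z(1-z^{-p})}.
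\end{equation}
We have $g'(z)=|f'(z)|/\int_{a-1}^z|f'|>0$, and $|f'(z)|=p/(4z\sinh^2(\frac p2\log z))$. So $g'(z)$ decreases as $p$ increases. Taking $p=2$, we find for $z\ge a-1/14$ that
$$
g'(z)\ge\frac1{z-a+1}+\frac1{z+a-1}-\frac1{z-1}-\frac1{z+1}\ge\frac1{z-a+1}-\frac{1.6}a .
$$
The right side of \eqref{eq:int} increases with $p$, so it is at most $\log\frac{b(b+2)}{b^2-1}$. If $\xi_-\ge2/b$, the left side exceeds $\log\frac{(b+2)^2}{b(b+1)}-\frac4{5b}$. This is impossible, because $b\log\frac{(b+2)(b-1)}{b^2}\ge\frac{b-2}{b+1/2}\ge\frac45$. Hence $\xi_-<2/b\le1/a$, and $n\ge b/2\ge a$.

Since $\frac p{1-z^{-p}}\le p+\frac1{z-1}$, the right side of \eqref{eq:int} is also at most $\frac{p-1}b+\log\frac b{b-1}$. With $u=1/a$ we obtain
$$
\log(1+\xi_-)-1.6u\Bigl(\xi_-+\frac1b\Bigr)\le\frac{p-1}b+\frac2{b^2},\qquad\text{so}\qquad b\xi_-\le\frac{p-1+2.6u}{1-2.1u}.
$$
As $n-1/(2n+1)\ge1/\xi_--0.6$ and $bn\ge12a$, it follows that
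$$
\kappa\le b\xi_-\,\frac{1+u/12}{1-0.6u}\le\frac{p-1+3u}{1-3u},\qquad\frac{\kappa-1}{\kappa+1}\le\frac{p-2+6u}p .
$$
It remains to see that $(p-2+6u)/p\le u^{2-p}$ for $0<u\le1/6$. The right side is concave in $u$ and the inequality holds as $u\to0$, so it is enough to take $u=1/6$. The claim is then $1-1/p\le6^{p-2}$. The left side is concave in $p$ and the right side is convex. Their tangent lines at $p=4/3$ satisfy the inequality on $[1,2]$, which completes the proof.
\end{proof}

\end{document}
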